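\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\tk}{\tilde{\kappa}}
\newcommand{\td}{\tilde{\delta}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tS}{\tilde{\mathbf{S}}}
\newcommand{\qed}{\hfill$\square$}

\title{On the Average Mutual Information of MIMO Correlated Rician Channels: An Interpolation Approach}
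\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem stated by Dumont, Loubaton and Lasaulce on bi-correlated MIMO Rician channels with $n$ transmit antennas: the two equations defining the large system approximation of the average mutual information have a unique positive solution, and the approximation error is $O(1/n)$. The known proof approximates a resolvent, establishes a stability estimate for the two equations, and integrates over the noise level. We avoid all three steps. We switch the fading on gradually and solve the same two equations at each stage. The error is then exactly the integral of one covariance, which the Poincar\'e inequality controls. The resulting bound is explicit, holds for any numbers of antennas, and does not depend on the line of sight component.
\end{abstract}

\section{Introduction}

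Following Telatar \cite{Telatar}, the ergodic capacity of a multiple antenna link is obtained by maximizing the average mutual information over the input covariance matrix. When the antennas are correlated and a line of sight is present, this average is hard to handle exactly. It is therefore often replaced by a large system approximation, which only requires solving two scalar equations. One then needs to know the size of the error.

For Rayleigh channels with Kronecker correlation, an error of order $1/n$ was predicted by the replica method in \cite{MSS}. It was proved in \cite{HKLNP} using Gaussian integration by parts and the Poincar\'e inequality. For Rician channels, the results of \cite{HLN} give an error $o(n)$. The rate $O(1/n)$ was announced by Dumont, Loubaton and Lasaulce \cite[Theorem 1]{DLL}, who based a covariance optimization algorithm on it, and the proof appeared in \cite{DHLLN}. That proof goes through the resolvent of the channel Gram matrix and needs a stability estimate for the fixed point equations which is uniform in $n$. The same scheme is used in the recent study \cite{Zhuang} of Rayleigh channels with general correlation.

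In this paper, we prove \cite[Theorem 1]{DLL} by working directly on the mutual information. We borrow from Guerra and Toninelli \cite{GT} the principle of interpolating a free energy, and from Barbier and Macris \cite{BM} the idea of adapting the path to the interpolated model. We also use the fact that an averaged log-determinant satisfies a Hamilton--Jacobi equation up to a fluctuation term. This is explained by Hall \cite{Hall} for Ginibre matrices, and Mourrat \cite{Mourrat} develops the same viewpoint for inference problems. Our contribution is the choice of the path: it is given by the fixed point equations themselves, written for a partially faded channel. A single contraction argument then proves the existence and uniqueness statement and constructs the path, and along this path all terms cancel except one covariance.

Section \ref{sec:model} fixes the model. Section \ref{sec:asymptotic} states the theorem and normalizes its parameters. The proof occupies Section \ref{sec:proof}, and Section \ref{sec:comparison} compares it with earlier arguments.

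\section{Description of the channel model}
\label{sec:model}

The channel has $n$ transmit and $N$ receive antennas, and is represented by the $N\times n$ matrix
\begin{equation}
\label{eq:model}
\bSig=\bA+\bY,\qquad \bY=\frac{1}{\sqrt n}\,\bR^{1/2}\bX\bT^{1/2}.
\end{equation}
The line of sight component $\bA$ is an arbitrary deterministic matrix. The correlation matrices $\bR$ and $\bT$ are non negative Hermitian. The real and imaginary parts of the entries of $\bX$ are independent centered Gaussian variables of variance $1/2$.\footnote{The value $1/\sqrt2$ printed in \cite{DLL} is a misprint, corrected in \cite{DHLLN}.} The trace normalizations imposed in \cite{DLL} will not be needed. We write $\|\cdot\|$ for the spectral norm and $\|\cdot\|_F$ for the Frobenius norm.

We use two textbook properties of the Gaussian law (see e.g. \cite[Section 2.1]{PS}). The first is the heat equation, which follows from one integration by parts. If $\bR$ and $\bT$ are diagonal, and if $\phi(\bZ)$ is smooth with bounded first and second derivatives, then for $t>0$,
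\begin{equation}
\label{eq:heat}
\frac{d}{dt}\,\E\,\phi(\bA+\sqrt t\,\bY)
=\sum_{i,j}\frac{R_{ii}T_{jj}}{n}\;
\E\,\frac{\partial^2\phi}{\partial Z_{ij}\,\partial\overline Z_{ij}}(\bA+\sqrt t\,\bY).
\end{equation}
The second is the Poincar\'e inequality. If $\psi$ is real valued and $\ell$-Lipschitz for $\|\cdot\|_F$, then
\begin{equation}
\label{eq:poincare}
\Var\psi(\bX)\le \ell^2/2 .
\end{equation}

\section{Large system behaviour of the average mutual information}
\label{sec:asymptotic}

For an input covariance matrix $\bQ\ge0$ and a noise level $\sigma^2>0$, the average mutual information is
\[
I(\bQ)=\E\log\det\Big(\bI+\frac{\bSig\bQ\bSig^H}{\sigma^2}\Big).
\]
Put $\bT(\bQ)=\bQ^{1/2}\bT\bQ^{1/2}$. We assume that $\bR\ne0$ and $\bT(\bQ)\neq0$. This is implicit in \cite{DLL}: otherwise $\bSig\bQ^{1/2}$ is not random, and one of the functions $f,\tf$ below vanishes identically.

\begin{theo}
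\label{theo:main}
For $\kappa,\tk\ge0$, let
\begin{align*}
f(\kappa,\tk)&=\frac1n\Tr\Big[\bR\Big(\sigma^2(\bI+\tk\bR)
+\bA\bQ^{1/2}(\bI+\kappa\bT(\bQ))^{-1}\bQ^{1/2}\bA^H\Big)^{-1}\Big],\\
\tf(\kappa,\tk)&=\frac1n\Tr\Big[\bT(\bQ)\Big(\sigma^2(\bI+\kappa\bT(\bQ))
+\bQ^{1/2}\bA^H(\bI+\tk\bR)^{-1}\bA\bQ^{1/2}\Big)^{-1}\Big].
\end{align*}
The system
\begin{equation}
\label{eq:canonical}
\kappa=f(\kappa,\tk),\qquad \tk=\tf(\kappa,\tk)
\end{equation}
has exactly one solution $(\delta,\td)$ in $(0,\infty)^2$. Define
\[
\overline I(\bQ)=\log\det(\bI+\bH\bQ\bH)+\log\det(\bI+\td\bR)-\sigma^2n\,\delta\td,
\]
where $\bH=\big[\delta\bT+\sigma^{-2}\bA^H(\bI+\td\bR)^{-1}\bA\big]^{1/2}$. Then, for all $n$ and $N$,
\begin{equation}
\label{eq:bound}
\big|I(\bQ)-\overline I(\bQ)\big|\le
\frac{1}{2n}\sqrt{\frac Nn}\;\frac{\|\bR\|^2\,\|\bT(\bQ)\|^2}{\sigma^4}.
\end{equation}
In particular, $I(\bQ)=\overline I(\bQ)+O(1/n)$ if $n\to\infty$, $N/n\to\alpha\in(0,\infty)$, and $\|\bR\|$, $\|\bT\|$, $\|\bQ\|$ remain bounded.
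\end{theo}

This contains \cite[Theorem 1]{DLL}, where $\|\bA\|$ is also assumed to be bounded.

It suffices to prove the theorem when
\begin{equation}
\label{eq:normal}
\bQ=\bI,\qquad \sigma=1,\qquad \bR\text{ and }\bT\text{ are diagonal.}
\end{equation}
Indeed, the polar decomposition gives $\bT^{1/2}\bQ^{1/2}=\bU\,\bT(\bQ)^{1/2}$ with $\bU$ unitary, and $\bX\bU$ has the law of $\bX$. Hence $\bSig\bQ^{1/2}/\sigma$ is a channel of the form (\ref{eq:model}) with parameters $\bA\bQ^{1/2}/\sigma$, $\bR$ and $\bT(\bQ)/\sigma^2$. For this channel, with identity input covariance and unit noise, the system is (\ref{eq:canonical}) written in the unknowns $(\sigma^2\kappa,\tk)$. The quantities $I$, $\overline I$ and the right side of (\ref{eq:bound}) are unchanged; for $\overline I$, use $\det(\bI+\bH\bQ\bH)=\det(\bI+\bQ^{1/2}\bH^2\bQ^{1/2})$. Finally, the law of $\bX$ is invariant under left and right unitary multiplication, so we may work in eigenbases of the two correlation matrices.

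We assume (\ref{eq:normal}) from now on and drop the argument $\bQ$. Then $\overline I=V(\delta,\td)$, where
\[
V(\kappa,\tk)=\log\det\big(\bI+\kappa\bT+\bA^H(\bI+\tk\bR)^{-1}\bA\big)+\log\det(\bI+\tk\bR)-n\kappa\tk .
\]
It is observed in \cite{DLL}, for the purpose of optimizing $\bQ$, that (\ref{eq:canonical}) expresses the stationarity of $V$. Our proof deforms $V$ into the constant function $I$ while following its stationary point.

\section{The interpolation argument}
\label{sec:proof}

For an $N\times n$ matrix $\bZ$ and $x,y\ge0$, consider
\[
\bM=\begin{pmatrix}\bI+y\bR&\bZ\\-\bZ^H&\bI+x\bT\end{pmatrix}.
\]
Since $\mathrm{Re}\,(v^H\bM v)\ge\|v\|^2$ for every vector $v$, the inverse $\bW=\bM^{-1}$ exists and $\|\bW\|\le1$. By the Schur complement formulas, the diagonal blocks of $\bW$ are
\[
\bS=\big(\bI+y\bR+\bZ(\bI+x\bT)^{-1}\bZ^H\big)^{-1},\qquad
\tS=\big(\bI+x\bT+\bZ^H(\bI+y\bR)^{-1}\bZ\big)^{-1},
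\]
and $\det\bM=\det(\bI+y\bR)\det\tS^{-1}>0$. We define three real functions of $(\bZ,x,y)$:
\[
L=\log\det\bM,\qquad g=\frac1n\Tr(\bR\bS),\qquad \tg=\frac1n\Tr(\bT\tS).
\]
Their derivatives are obtained from the rules
\begin{equation}
\label{eq:rules}
dL=\Tr(\bW\,d\bM),\qquad d\bW=-\bW\,(d\bM)\,\bW .
\end{equation}
In particular,
\begin{equation}
\label{eq:Lxy}
\partial_xL=n\tg,\qquad \partial_yL=ng .
\end{equation}
By (\ref{eq:rules}), each partial derivative of $L$ of order at least one is a polynomial in the entries of $\bW$, and is therefore bounded. This justifies all the limits and derivatives taken under the expectation below.

For $t\in[0,1]$, we denote by $\bSig_t=\bA+\sqrt t\,\bY$ the partially faded channel. The first proposition contains all the matrix computations of the proof.

\begin{prop}
\label{prop:basic}
Let $x,y\ge0$ be fixed.
\begin{itemize}
\item[(i)] At $\bZ=\bSig_t$ with $t>0$, we have $\frac{d}{dt}\E L=n\,\E[g\tg]$.
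\item[(ii)] At $\bZ=\bSig_t$, we have $|\Cov(g,\tg)|\le t\sqrt{Nn}\,\|\bR\|^2\|\bT\|^2/n^3$.
\item[(iii)] For every $\bZ$, we have $x|\partial_xg|+y|\partial_yg|<g$ and $x|\partial_x\tg|+y|\partial_y\tg|<\tg$.
\end{itemize}
\end{prop}

\noindent{\bf Proof.}
(i) The variable $Z_{ij}$ occupies position $(i,N+j)$ of $\bM$, and $-\overline Z_{ij}$ occupies position $(N+j,i)$. Thus (\ref{eq:rules}) gives
\[
\frac{\partial L}{\partial Z_{ij}}=W_{N+j,i},\qquad
\frac{\partial^2L}{\partial Z_{ij}\,\partial\overline Z_{ij}}=W_{N+j,N+j}\,W_{ii}=\tilde S_{jj}S_{ii}.
\]
It remains to insert this in (\ref{eq:heat}).

(ii) When only $\bZ$ varies, $\|d\bM\|_F=\sqrt2\,\|d\bZ\|_F$. Since $\|\bW\|\le1$,
\[
|dg|=\frac1n\Big|\Tr\big(\bW\,\mathrm{diag}(\bR,0)\,\bW\,d\bM\big)\Big|
\le\frac{\sqrt{2N}}{n}\,\|\bR\|\,\|d\bZ\|_F .
\]
For $\bZ=\bSig_t$, we have $\|d\bZ\|_F^2\le\frac tn\|\bR\|\|\bT\|\,\|d\bX\|_F^2$. Hence (\ref{eq:poincare}) gives $\Var g\le tN\|\bR\|^3\|\bT\|/n^3$. In the same way, $\Var\tg\le tn\|\bR\|\|\bT\|^3/n^3$. The Cauchy--Schwarz inequality yields (ii).

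(iii) Put $\bP=(\bI+x\bT)^{-1}$, so that $-x\,\partial_x\bP=\bP-\bP^2$ lies between $0$ and $\bP$. The matrices
\[
x\,\partial_x\bS=\bS\bZ(\bP-\bP^2)\bZ^H\bS,\qquad -y\,\partial_y\bS=\bS(y\bR)\bS
\]
are non negative, and their sum is at most $\bS(\bZ\bP\bZ^H+y\bR)\bS=\bS-\bS^2$. Taking the trace against $\bR/n$, we obtain
\[
x|\partial_xg|+y|\partial_yg|\le g-\frac1n\Tr(\bR\bS^2)<g,
\]
because $\bS>0$ and $\bR\ne0$. For $\tg$, exchange $(\bR,y,\bZ)$ with $(\bT,x,\bZ^H)$. \qed

\medskip
We now construct the path. Denote by $g_t(\kappa,\tk)$ and $\tg_t(\kappa,\tk)$ the values of $g$ and $\tg$ at the point $\big(\bSig_t,(1-t)\kappa,(1-t)\tk\big)$, and put $f_t=\E g_t$ and $\tf_t=\E\tg_t$. Consider the system
\begin{equation}
\label{eq:canonical-t}
\kappa=f_t(\kappa,\tk),\qquad \tk=\tf_t(\kappa,\tk).
\end{equation}
At $t=0$, it coincides with (\ref{eq:canonical}). We solve it by a contraction in logarithmic coordinates, a classical device for maps on cones \cite{Thompson}, closely related to the standard interference functions of \cite{Yates}.

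\begin{prop}
\label{prop:path}
For each $t\in[0,1]$, system (\ref{eq:canonical-t}) has exactly one solution $(\delta_t,\td_t)$ in $(0,\infty)^2$. The map $t\mapsto(\delta_t,\td_t)$ is continuous on $[0,1]$ and of class $C^1$ on $(0,1)$.
\end{prop}

\noindent{\bf Proof.}
The functions $f_t,\tf_t$ and their derivatives in $\kappa,\tk$ are continuous in $(t,\kappa,\tk)$ on $[0,1]\times[0,\infty)^2$, and are $C^1$ in the interior of this set. Since $0<\bS\le\bI$ and $0<\tS\le\bI$, both $f_t$ and $\tf_t$ take their values in $(0,b]$, where $b=\frac1n\max(\Tr\bR,\Tr\bT)$. On the compact set $[0,1]\times[0,b]^2$, they are bounded below by some $a>0$. Therefore every solution of (\ref{eq:canonical-t}) lies in $[a,b]^2$, and
\[
\Phi_t(u,v)=\big(\log f_t(e^u,e^v),\ \log\tf_t(e^u,e^v)\big)
\]
maps the square $B=[\log a,\log b]^2$ into itself. With $(\kappa,\tk)=(e^u,e^v)$, the absolute row sums of its Jacobian matrix $D\Phi_t$ are
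\[
\frac{\kappa|\partial_\kappa f_t|+\tk|\partial_{\tk}f_t|}{f_t}
\qquad\text{and}\qquad
\frac{\kappa|\partial_\kappa\tf_t|+\tk|\partial_{\tk}\tf_t|}{\tf_t}.
\]
Taking expectations in Proposition \ref{prop:basic}(iii) shows that both are less than $1$. By compactness, they are at most some $\rho<1$ on $[0,1]\times B$. Hence $\Phi_t$ is a $\rho$-contraction of $B$ for the maximum norm, and has a unique fixed point $w_t=(\log\delta_t,\log\td_t)$.

Continuity follows from $\|w_t-w_s\|_\infty\le(1-\rho)^{-1}\|\Phi_t(w_s)-\Phi_s(w_s)\|_\infty$. Since $\bI-D\Phi_t(w_t)$ is invertible, the implicit function theorem provides a $C^1$ branch of solutions near each $t\in(0,1)$. By uniqueness, this branch is $w_t$. \qed

\medskip
The constants $a$ and $\rho$ may depend on $n$, $N$ and the channel in any way, because they do not appear in the following exact expression of the error.

\begin{prop}
\label{prop:identity}
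We have
\begin{equation}
\label{eq:identity}
I-\overline I=n\int_0^1\Cov\big(g_t(\delta_t,\td_t),\ \tg_t(\delta_t,\td_t)\big)\,dt .
\end{equation}
\end{prop}

\noindent{\bf Proof.}
Define
\[
V_t(\kappa,\tk)=\E\,L\big(\bSig_t,(1-t)\kappa,(1-t)\tk\big)-n(1-t)\kappa\tk .
\]
The formula for $\det\bM$ shows that $V_0=V$, and that $V_1$ is constant, equal to $\E\log\det(\bI+\bSig^H\bSig)=I$. The continuous function $t\mapsto V_t(\delta_t,\td_t)$ thus equals $\overline I$ at $t=0$ and $I$ at $t=1$. For $0<t<1$, equation (\ref{eq:Lxy}) and Proposition \ref{prop:basic}(i) give
\begin{gather*}
\partial_\kappa V_t=n(1-t)(\tf_t-\tk),\qquad
\partial_{\tk}V_t=n(1-t)(f_t-\kappa),\\
\partial_tV_t=n\,\E\big[g_t\tg_t-\kappa\tg_t-\tk g_t+\kappa\tk\big]
=n\,\E\big[(g_t-\kappa)(\tg_t-\tk)\big].
\end{gather*}
At the point $(\delta_t,\td_t)$, we have $\kappa=\E g_t$ and $\tk=\E\tg_t$. The first two derivatives therefore vanish, and the third equals $n\Cov(g_t,\tg_t)$. By the chain rule, this is the derivative of $t\mapsto V_t(\delta_t,\td_t)$. It is bounded and continuous, and integrating it over $(0,1)$ gives (\ref{eq:identity}). \qed

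\medskip
\noindent{\bf Proof of Theorem \ref{theo:main}.}
Existence and uniqueness of $(\delta,\td)$ are the case $t=0$ of Proposition \ref{prop:path}. By (\ref{eq:identity}) and Proposition \ref{prop:basic}(ii),
\[
|I-\overline I|\le n\,\frac{\sqrt{Nn}}{n^3}\,\|\bR\|^2\|\bT\|^2\int_0^1t\,dt
=\frac1{2n}\sqrt{\frac Nn}\,\|\bR\|^2\|\bT\|^2 .
\]
This is (\ref{eq:bound}) under the normalization (\ref{eq:normal}). \qed

\section{Comparison with the resolvent approach}
\label{sec:comparison}

Our two Gaussian tools are those of \cite{HKLNP} and \cite{DHLLN}, but each is applied in a single computation. In \cite{DHLLN}, existence and uniqueness are proved in a separate appendix, and the rate then requires three further steps.
\begin{itemize}
\item The expected resolvents of $\bSig\bSig^H$ and $\bSig^H\bSig$ are approximated, so that their weighted normalized traces solve (\ref{eq:canonical}) up to $O(1/n^2)$. The matrix $\bA$ creates additional terms at this stage. Here no resolvent is approximated, and $\bA$ is only the starting point of $\bSig_t$. This is why it is absent from (\ref{eq:bound}).
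\item This approximate solution is compared with the exact one, which requires inverting a linear system with bounds uniform in $n$. Here (\ref{eq:canonical-t}) is solved exactly, and invertibility is needed only for fixed $n$, with no bound.
\item The resolvent estimate is integrated over the noise level from $\sigma^2$ to infinity, so its dependence on this level must be tracked. Here the noise level stays fixed.
\end{itemize}

A different interpolation is due to Collins, Guionnet and Parraud \cite{CGP}. They connect Gaussian Hermitian matrices to free semicircular variables, and obtain an error $O(1/n^2)$ for normalized traces of smooth functions of polynomials in Gaussian and deterministic matrices. Their result is much more general, but it rests on free probability, and to deduce Theorem 1 of \cite{DLL} one would still have to study (\ref{eq:canonical}) and identify the free expression with $\overline I$. In Proposition \ref{prop:identity}, the formula for $\overline I$ is simply the value of the interpolation at $t=0$.

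\section{Conclusion}

We have written the gap between the average mutual information of a bi-correlated Rician channel and its large system approximation as the integral of a single covariance. The theorem of Dumont, Loubaton and Lasaulce then follows from the heat equation, the contraction principle and the Poincar\'e inequality. The argument also gives an explicit error bound for all numbers of antennas, uniform in the line of sight component.

\end{document}
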